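# Dissolving constraints globally: smooth exact penalties without spurious second-order points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao, Liu and Toh proved that, under LICQ and for large $\beta$, minimizing $f$ on $\{c=0\}$ is equivalent near the feasible set to minimizing $f\circ A+\frac\beta2|c|^2$. From one feasible point we construct a function of the same form whose local minimizers and second-order stationary points in all of $\mathbb R^n$ are exactly those of the constrained problem. We replace LICQ by Guignard's condition, which is necessary. The result covers every closed smooth submanifold, compact or not. For the original function we find the sharp penalty threshold.

## 1. Setting and previous results

Let $f:\mathbb R^n\to\mathbb R$ be locally Lipschitz, let $c:\mathbb R^n\to\mathbb R^p$ be $C^1$, and assume that $M=c^{-1}(0)$ is neither empty nor $\mathbb R^n$. Consider
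$$\min_{x\in M}f(x)\tag{P}$$
and the *constraint dissolving function* of [1],
$$h(y)=f(A(y))+\tfrac\beta2|c(y)|^2 .$$

Let $T_x$ be the Bouligand tangent cone of $M$ at $x$, and $N_x$ its polar cone. We call $(A,c)$ *admissible* if the following hold.

- **(A)** $A:\mathbb R^n\to\mathbb R^n$ has a locally Lipschitz derivative, and $A(x)=x$ and $Dc(x)DA(x)=0$ for $x\in M$.
- **(G)** $N_x=\operatorname{range}Dc(x)^\top$ for $x\in M$.

Condition (A) is the assumption on $A$ in [1]. Condition (G) is Guignard's constraint qualification.

With $\partial$ the Clarke subdifferential, put
$$\mathcal Dh(y)=DA(y)^\top\partial f(A(y))+\beta Dc(y)^\top c(y).$$
This set contains $\partial h(y)$ [11, Thm. 2.3.10], and equals $\{\nabla h(y)\}$ if $f\in C^1$. A point $y$ is *stationary* for $h$ if $0\in\mathcal Dh(y)$. A point $x\in M$ is a *KKT point* if $\partial f(x)$ meets $\operatorname{range}Dc(x)^\top$.

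For twice differentiable data, $\operatorname{Hess}f(x)$ at a KKT point is the Hessian of the Lagrangian restricted to $\ker Dc(x)$. A stationary point of $h$, or a KKT point of (P), is *second-order stationary* if the corresponding Hessian is positive semidefinite.

The best previous results that I know are these.

- **Xiao, Liu and Toh [1]** assume LICQ and locally Lipschitz derivatives. For $\beta\ge\beta_x$, a sufficient constant, $h$ and (P) have the same first- and second-order stationary points and local minimizers *near* $x\in M$. Łojasiewicz exponents in $(0,\frac12]$ pass from (P) to $h$.
- **Xiao, Tang, Wang and Toh [2]** allow an additional convex constraint and weaken LICQ to constant rank of $Dc$ in a neighbourhood of $M$. Their global equivalence requires an additional error bound assumption.
- **Jia et al. [3] and Liu, Shen and Jia [4]** allow nonconvex set constraints and prove first-order equivalence at *feasible* points under AM-regularity. For (P), that condition reads $\limsup_{y\to x}\operatorname{range}Dc(y)^\top\subset\operatorname{range}Dc(x)^\top$, which again forces constant rank near $x$.
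- **On the Stiefel manifold**, Xiao and Liu [5] obtain global second-order equivalence when $f$ and $\nabla(f\circ A)$ are globally Lipschitz. Hu et al. [6] obtain local equivalence for nonsmooth $f$. Local results for related matrix manifolds appear in [7, 8].

Constant rank is a topological restriction: it forces $M$ to have trivial normal bundle (Section 7).

## 2. New results

We say that $h$ is *exact at* $\bar x\in M$ if the following three statements hold.

- **(E1)** Near $\bar x$, the stationary points of $h$ are the KKT points, and the local minimizers of $h$ are those of (P).
- **(E2)** If $\bar x$ is a KKT point and $f,A,c$ are twice differentiable, then the quadratic form $\nabla^2h(\bar x)$ is the direct sum of $\operatorname{Hess}f(\bar x)$ and a positive definite form.
- **(E3)** If $\nabla f$ is locally $\frac12$-Hölder and $\theta\in(0,\frac12]$, then an inequality $|\nabla h|\ge C|h-h(\bar x)|^{1-\theta}$ with $C>0$ holds near $\bar x$ if and only if such an inequality holds for $f|_M$ and its Riemannian gradient $\operatorname{grad}f$.

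### Global exactness

Fix $x_0\in M$ and a nondecreasing function $\ell:[0,\infty)\to[1,\infty)$. Put $W=\{z:\operatorname{dist}(z,\operatorname{conv}M)\le1\}$ and
$$\|f\|_\ell=\sup\Big\{\frac{|\xi|}{\ell(|z-x_0|)}:\ z\in W,\ \xi\in\partial f(z)\Big\}.$$
Every locally Lipschitz $f$ has $\|f\|_\ell<\infty$ for some $\ell$. If $M$ is compact, $\ell\equiv1$ serves for all $f$.

Choose a smooth function $q$ such that, with $R=1+|y-x_0|$,
$$q(y)\ge R\,\ell(R),\qquad |\nabla q(y)|\ge|y-x_0|.\tag{1}$$
For $\ell\equiv1$, take $q=2+|y-x_0|^2$. In general take $q=\Theta(|y-x_0|^2)$, where $\Theta'\ge1$ and $\Theta$ is large enough.

Let $\psi(t)=e^{-t/(1-t)}$ for $t<1$ and $\psi(t)=0$ for $t\ge1$. For a smooth function $\eta>0$, define
$$\boxed{\,H(y)=f\big(x_0+\psi(2t)(A(y)-x_0)\big)+\beta\,q(y)\big(1-\psi(t)\big),\qquad t=\frac{|c(y)|^2}{\eta(y)^2}.\,}$$
We show in Section 5 that $H=f\circ\hat A+\frac\beta2|\hat c|^2$ for an admissible pair $(\hat A,\hat c)$, where $\hat c$ is $c$ times a positive function. Thus $H$ is itself a constraint dissolving function for (P). It is as smooth as $f,A,c$, and it contains no derivative of $f$.

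**Theorem 1.** *Let $(A,c)$ be admissible with $c\in C^2$. There are a smooth $\eta>0$ and a set $Z\subset\mathbb R^n\setminus M$, depending only on $A,c,x_0,q$, such that the following hold for every locally Lipschitz $f$ and every $\beta>0$ with $\beta\ge4\|f\|_\ell$.*

1. *The stationary points of $H$ in $\mathbb R^n$ are the KKT points of (P) and the points of $Z$.*
2. *$H$ is $C^2$ near each $z\in Z$, and $\nabla^2H(z)$ has a negative eigenvalue.*
3. *$H$ is exact at every point of $M$.*
4. *$\inf_{\mathbb R^n}H=\inf_Mf$, and the global minimizers coincide.*

*Hence $H$ and (P) have the same local minimizers in all of $\mathbb R^n$. If $f$ and $A$ are twice differentiable, they also have the same second-order stationary points.*

*If $\{|c|\le\eta_0\}$ is compact for some $\eta_0>0$, every sufficiently small constant $\eta$ works.*

**Corollary.** *In the last case, take $\ell\equiv1$, $q=2+|y-x_0|^2$ and a small constant $\eta$. Let $f,A$ be $C^2$ and let $\beta$ be as in Theorem 1.*

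*(a) There is $\kappa>0$, independent of $f$ and $\beta$, such that every $y\in\mathbb R^n$ with $|\nabla H(y)|<\kappa\beta$ and $\nabla^2H(y)\succ-\kappa\beta I$ satisfies $\operatorname{dist}(y,M)\le|\nabla H(y)|/(\kappa\beta)$.*

*(b) $\nabla H$ has a global Lipschitz constant $\Lambda$. If $f,A,c$ are semialgebraic, gradient descent on $H$ with a fixed step in $(0,1/\Lambda)$ converges to a second-order stationary point of (P) from almost every starting point in $\mathbb R^n$.*

### The sharp threshold for the unmodified function

For $x\in M$ put $K_x=\ker DA(x)$. Define
$$\beta_*(\bar x)=\limsup_{\substack{M\ni x\to\bar x\\ K_x\setminus\{0\}\ni v\to0}}\ \max_{\xi\in\partial f(A(x+v))}\frac{-\langle\xi,DA(x+v)v\rangle}{|c(x+v)|^2}.$$

**Theorem 2.** *Let $(A,c)$ be admissible, $f$ locally Lipschitz and $\bar x\in M$. Then $\beta_*(\bar x)$ is finite, and $h$ is exact at $\bar x$ for every $\beta>\beta_*(\bar x)$.*

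*If $f\in C^1$ and $A\in C^2$, then*
$$\beta_*(\bar x)=\max_{0\ne v\in K_{\bar x}}\frac{-\langle\nabla f(\bar x),D^2A(\bar x)[v,v]\rangle}{|Dc(\bar x)v|^2},\tag{2}$$
*and for $\beta<\beta_*(\bar x)$ the point $\bar x$ is neither a local minimizer nor a second-order stationary point of $h$.*

*Under the hypotheses of [1], $\beta_*(\bar x)\le\beta_{\bar x}/128$.*

Unlike $\beta_{\bar x}$, the threshold (2) does not involve the Lipschitz constant of $\nabla f$.

### What cannot be improved

Submanifolds below are embedded and have no boundary. Their components may have different dimensions.

**Theorem 3.**

*(a) Guignard's condition is necessary. Assume (A). If, for every $f\in C^1$ and every local minimizer $\bar x$ of (P), (E1) holds for some $\beta$, then (G) holds.*

*(b) A closed set $M$ is the feasible set of an admissible $C^\infty$ pair if and only if it is a $C^\infty$ submanifold. Suppose instead that $M$ is not a $C^1$ submanifold. Then for any $C^1$ maps $A,c$ with $A=\mathrm{id}$ and $c=0$ on $M$, some $f\in C^1$ has a minimizer on $M$ that is not stationary for $h$ for any $\beta$.*

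*In (c) and (d), $(A,c)$ is any admissible pair, and $M$ is compact with more than one point.*

*(c) Infeasible stationary points are unavoidable. For each $f\in C^1$ and all large $\beta$, if $h$ is coercive then it has an infeasible stationary point.*

*(d) The parameter $\beta$ must grow linearly with $f$. There is $f_0\in C_c^\infty$ such that $\inf h<\min_Mf$ whenever $f=Lf_0$ and $\beta<L$.*

It is also necessary in general to change $c$ in Theorem 1. Suppose $|c|^2$ has an infeasible strict local minimizer, as $c(y)=y^3-3y+3$ does at $y=1$. Comparing the centre and the boundary of a small ball shows that $h$ has an infeasible local minimizer for every $A$, every $f$ and all large $\beta$.

## 3. Geometry of admissible pairs

**Lemma 4.** *Let $M$ be closed and $A\in C^k$ with $1\le k\le\infty$. Suppose $A(x)=x$ and $DA(x)^\top N_x=\{0\}$ for all $x\in M$. Then $M$ is a $C^k$ submanifold, and $DA(x)$ is a linear projection onto its tangent space.*

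*Proof.* Difference quotients along $M$ show that $DA(x)$ is the identity on $T_x$, hence on $\operatorname{span}T_x$. Since $T_x^\perp\subset N_x$, the hypothesis gives $\operatorname{range}DA(x)\subset\operatorname{span}T_x$. So $DA(x)$ is a projection onto $\operatorname{span}T_x$.

Fix $\bar x\in M$, and put $Q=I-DA(\bar x)$ and $G(y)=Q(y-A(y))$. Then $DG(\bar x)=Q^2=Q$, so $G:\mathbb R^n\to\operatorname{range}Q$ is a submersion at $\bar x$. Thus $S=G^{-1}(0)$ is a $C^k$ submanifold near $\bar x$, and $M\subset S$.

Suppose there are points $y_j\in S\setminus M$ tending to $\bar x$. Let $z_j$ be a nearest point of $M$ to $y_j$. Then $z_j\to\bar x$ and
$$u_j=\frac{y_j-z_j}{|y_j-z_j|}\in N_{z_j}.$$
Pass to a subsequence with $u_j\to u$. The hypothesis gives $DA(\bar x)^\top u=0$. Since $G(y_j)=G(z_j)$ and $G\in C^1$, we also have $Qu=0$. Hence
$$1=|u|^2=\langle u,DA(\bar x)u\rangle=0,$$
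a contradiction. So $M=S$ near $\bar x$. ∎

An admissible pair satisfies the hypotheses of Lemma 4. Therefore
$$\mathbb R^n=T_x\oplus K_x,\qquad T_x=\ker Dc(x),\qquad \ker DA(x)^\top=\operatorname{range}Dc(x)^\top.\tag{3}$$
The projection $Q(x)=I-DA(x)$ onto $K_x$ is locally Lipschitz in $x\in M$. Also $K_x\ne\{0\}$, since an $n$-dimensional component of $M$ would be open and closed in $\mathbb R^n$.

**Lemma 5.** *Let $(A,c)$ be admissible.*

*(a) Every $y$ close to $\bar x\in M$ can be written as $y=x+v$ with $x\in M$, $v\in K_x$ and $|x-\bar x|+|v|=O(|y-\bar x|)$.*

*(b) Let $y=x+v$ with $v\in K_x$. As $v\to0$, uniformly for $x$ in a compact subset of $M$,*
$$|c(y)|=(1+o(1))|Dc(x)v|\asymp|v|,\qquad \langle c(y),Dc(y)v\rangle=(1+o(1))|c(y)|^2,$$
$$|DA(y)v|+|A(y)-x|=O(|v|^2).$$

*Proof.* (a) Take a local $C^1$ parametrization $\gamma$ of $M$ by $T_{\bar x}$, with $\gamma(0)=\bar x$ and $D\gamma(0)$ the inclusion. For $a\in T_{\bar x}$ and $b\in K_{\bar x}$, put
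$$F(a+b)=\gamma(a)-\bar x+Q(\gamma(a))b .$$
Then
$$F(a+b)-(a+b)=(\gamma(a)-\bar x-a)+\big(Q(\gamma(a))-Q(\bar x)\big)b .$$
This map vanishes at $0$ and is $\frac12$-Lipschitz on a small ball. The contraction principle gives a solution of $F(a+b)=y-\bar x$ with $|a+b|\le2|y-\bar x|$. Take $x=\gamma(a)$ and $v=Q(x)b$.

(b) By (3), $Dc(x)$ is injective on $K_x$. Compactness gives $|Dc(x)v|\asymp|v|$. Both $c(y)$ and $Dc(y)v$ equal $Dc(x)v+o(|v|)$, which proves the first line. Since $DA(x)v=0$ and $DA$ is locally Lipschitz, $|DA(x+sv)v|=O(|v|^2)$ for $0\le s\le1$. Integrating in $s$ bounds $A(y)-x$. ∎

## 4. Local exactness

As in [1, 5, 6], we test the gradient in a direction transverse to $M$. With directions in $K_x$, one inequality gives all of (E1)–(E3).

**Lemma 6.** *Let $(A,c)$ be admissible and $\bar x\in M$. Suppose there are $r,\kappa>0$ such that*
$$\langle\zeta,v\rangle\ge\kappa|v|^2\tag{4}$$
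*whenever $x\in M$, $|x-\bar x|<r$, $v\in K_x$, $|v|<r$ and $\zeta\in\mathcal Dh(x+v)$. Then $h$ is exact at $\bar x$.*

*Proof.* **(E1).** By Lemma 5(a) and (4), no infeasible point near $\bar x$ is stationary, so none is a local minimizer of $h$. At $x\in M$ we have $\mathcal Dh(x)=DA(x)^\top\partial f(x)$. By (3), stationarity at $x$ is the KKT condition.

A feasible local minimizer of $h$ is a local minimizer of (P), because $h=f$ on $M$. For the converse, Lebourg's mean value theorem [11, Thm. 2.3.7] gives
$$h(x+v)-h(x)=\langle\zeta,v\rangle$$
for some $s\in(0,1)$ and $\zeta\in\partial h(x+sv)$. Applying (4) to $sv$ gives $h(x+v)\ge f(x)$. If $x^*$ near $\bar x$ is a local minimizer of (P), Lemma 5(a) at $x^*$ now gives $h(y)\ge f(x)\ge f(x^*)$ for all $y$ near $x^*$.

**(E2).** Let $u\in T_{\bar x}$ and $v\in K_{\bar x}$. Let $\gamma$ be a $C^1$ curve in $M$ with $\gamma(0)=\bar x$ and $\gamma'(0)=u$.

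Both $h$ and the Lagrangian equal $f$ on $M$ and have zero gradient at $\bar x$. Taylor's formula gives
$$\nabla^2h(\bar x)[u,u]=\lim_{s\to0}\frac{2\big(f(\gamma(s))-f(\bar x)\big)}{s^2}=\operatorname{Hess}f(\bar x)[u,u].$$
In particular, $\operatorname{Hess}f$ depends only on $f|_M$.

On $M$ we have $DA\,Q=0$, so $\langle\nabla h(\gamma(s)),Q(\gamma(s))v\rangle=0$. Dividing by $s$ and letting $s\to0$ gives $\nabla^2h(\bar x)[u,v]=0$.

Finally, (4) at $\bar x+sv$ gives $\nabla^2h(\bar x)[v,v]\ge\kappa|v|^2$.

**(E3).** For $x\in M$ we have $\nabla h(x)=DA(x)^\top\operatorname{grad}f(x)$. The orthogonal projection of this vector onto $T_x$ is $\operatorname{grad}f(x)$. Hence $|\nabla h(x)|\asymp|\operatorname{grad}f(x)|$ near $\bar x$, and the inequality for $h$ restricts to one for $f|_M$.

Conversely, write $y=x+v$ as in Lemma 5(a). Lemma 5(b) and the Hölder assumption give
$$h(y)-f(x)=O(|v|^2),\qquad \nabla h(y)-\nabla h(x)=O(|v|).$$
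By (4), $|v|\le|\nabla h(y)|/\kappa$. Therefore $|\operatorname{grad}f(x)|+|v|=O(|\nabla h(y)|)$. If the inequality holds for $f|_M$, then, since $2-2\theta\ge1$,
$$|h(y)-h(\bar x)|^{1-\theta}\le|f(x)-f(\bar x)|^{1-\theta}+O(|v|^{2-2\theta})=O(|\nabla h(y)|).\qquad∎$$

**Proof of Theorem 2.** Lemma 5(b) shows that $\beta_*=\beta_*(\bar x)$ is finite. It also shows that each $\zeta\in\mathcal Dh(x+v)$ satisfies
$$\langle\zeta,v\rangle=\langle\xi,DA(x+v)v\rangle+\beta(1+o(1))|c(x+v)|^2$$
for some $\xi\in\partial f(A(x+v))$. If $\beta>\beta_*$, this gives (4), and Lemma 6 applies.

If $A\in C^2$, then $DA(x+v)v=D^2A(\bar x)[v,v]+o(|v|^2)$ as $(x,v)\to(\bar x,0)$. Limits of unit vectors in $K_x$ lie in $K_{\bar x}$, and $x=\bar x$ is allowed in the upper limit. This proves (2) for $f\in C^1$.

Let $v$ attain the maximum in (2). From $A(\bar x+sv)=\bar x+\frac{s^2}2D^2A(\bar x)[v,v]+o(s^2)$ we get
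$$h(\bar x+sv)=h(\bar x)+\tfrac{s^2}2(\beta-\beta_*)|Dc(\bar x)v|^2+o(s^2).$$
This proves the assertion for $\beta<\beta_*$.

In [1], $\beta_{\bar x}\ge128L_g(1+M_A)^2/\sigma^2$. Here $L_g$ is a local Lipschitz constant of $\nabla g$ for $g=f\circ A$, $M_A$ is a local bound on $\|DA\|$, and $\sigma=\sigma_{\min}(Dc(\bar x))$. For $v\in K_x$ we have $\langle\nabla g(x),v\rangle=0$, so
$$|\langle\nabla g(x+v),v\rangle|\le L_g|v|^2 .$$
Let $v^\perp$ be the component of $v$ orthogonal to $T_x$. Then $v=Q(x)v^\perp$, so
$$|Dc(x)v|\ge(\sigma-o(1))|v^\perp|\ge\frac{\sigma-o(1)}{1+M_A}|v|.$$
These two bounds give $\beta_*\le\beta_{\bar x}/128$. ∎

## 5. Global exactness

### Proof of Theorem 1

Write $\phi=1-\psi$ and $\chi(t)=\psi(2t)$. For $0\le t<1$, put $s=1/(1-t)$. Then $\phi'=s^2e^{1-s}$ and $\phi''/\phi'=2s-s^2$. Consequently:

- $0\le\phi'\le4/e<\frac32$ and $|\chi'|\le3$ on $[0,\infty)$;
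- $\phi'\ge1$ on $[0,\frac12]$, and $\phi'>0$ on $[0,1)$;
- $\phi''/\phi'\to-\infty$ as $t\uparrow1$.

Put
$$\hat A=x_0+\chi(t)(A-x_0),\qquad P=q\,\phi(t),\qquad \hat c=wc,\quad w=\eta^{-1}\sqrt{2q\,\phi(t)/t}.$$
The function $\phi(t)/t$ extends smoothly to $t=0$ and is positive. So $w$ is a positive $C^2$ function, and
$$H=f\circ\hat A+\beta P=f\circ\hat A+\tfrac\beta2|\hat c|^2 .$$
On $M$ both $t$ and $\nabla t$ vanish. Hence $\hat A=\mathrm{id}$, $D\hat A=DA$ and $D\hat c=wDc$ there. Thus $(\hat A,\hat c)$ is admissible, with the same spaces $K_x$ and the same KKT points as $(A,c)$.

**Step 1: estimates in the tube $\{t\le1\}$.** Fix a closed ball $B$ centred at $x_0$. Consider $y\in B$ with $0<t(y)\le1$, and put
$$\varepsilon=\eta(y)+|\nabla\eta(y)|+\|\nabla^2\eta(y)\|.$$
In Steps 1–3, $O(\cdot)$ and $o(\cdot)$ refer to $\varepsilon\to0$. They are uniform in $y\in B$ and in the function $\eta$, and do not depend on $f$ or $\beta$.

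By Lemma 5(b), there is $r_B>0$ such that $|c(x+v)|\asymp|v|$ whenever $x\in M$, $v\in K_x$, $|v|\le r_B$ and $x+v\in B$.

We have $|c(y)|\le\varepsilon$. For small $\varepsilon$, compactness of $B$ and Lemma 5(a) therefore give a decomposition $y=x+v$ of this kind. Take any one. Then $|v|\asymp\eta\sqrt t$.

Let $\partial_v$ denote differentiation at $y$ along the fixed vector $v$. We have
$$\nabla t=2\eta^{-2}Dc^\top c-2t\,\nabla\eta/\eta .$$
Lemma 5(b) gives
$$\partial_vt=(2+o(1))\,t,\qquad |DA(y)v|+|A(y)-x|=o(t).\tag{5}$$
Using $|c|\le\eta$ and $c\in C^2$, the formula for $\nabla t$ and its derivative give
$$|\nabla t|=O(\eta^{-1}),\qquad \|\nabla^2t\|=O(\eta^{-2}),\qquad \partial_v^2t=O(1).\tag{6}$$
Also $q\ge1$, $\partial_vq=O(\eta)$ and $\partial_v^2q=O(\eta^2)$.

**Step 2: the inner region $0<t\le\frac12$.** Let $R=1+|y-x_0|$. For small $\varepsilon$, the points $x_0$, $x$ and $A(y)$ lie in the convex set $W\cap\bar B(x_0,R)$, and hence so does $\hat A(y)$. By (1), every subgradient $\xi$ of $f$ on this set satisfies
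$$|\xi|\le\|f\|_\ell\,\ell(R)\le\frac{\beta q(y)}{4R}.\tag{7}$$

By (5) and $\phi(t)\le\frac32t$, for small $\varepsilon$ we have
$$|\partial_v\hat A|=\big|\chi'\,\partial_vt\,(A(y)-x_0)+\chi\,DA(y)v\big|\le(6+o(1))Rt\le7Rt,$$
$$\partial_vP=q\phi'\,\partial_vt+\phi\,\partial_vq\ge(2-o(1))qt\ge\tfrac{15}8qt .$$
Together with (7), these give
$$\langle\zeta,v\rangle\ge\big(\tfrac{15}8-\tfrac74\big)\beta qt=\tfrac18\beta qt\qquad\text{for all }\zeta\in\mathcal DH(y).\tag{8}$$
So $y$ is not stationary.

Next, $0\le1-\chi(t)\le3t$, so for small $\varepsilon$
$$|\hat A(y)-x|\le(1-\chi)|x_0-x|+\chi|A(y)-x|\le\tfrac72Rt .$$
Since $P\ge qt$, the mean value theorem and (7) give
$$H(y)\ge f(x)-\tfrac78\beta qt+\beta qt>f(x).\tag{9}$$

**Step 3: the outer region $t>\frac12$.** On this open set $\hat A\equiv x_0$, so $H=f(x_0)+\beta P$. Define
$$Z=\{y:\ t(y)>\tfrac12,\ \nabla P(y)=0\}.$$
If $t(y)\ge1$, then $y\ne x_0$ and $\nabla P(y)=\nabla q(y)\ne0$.

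Now let $y\in Z\cap B$, so that $\frac12<t<1$. By (5), $\partial_vt\ge\frac12$ for small $\varepsilon$. The equation $\nabla P=0$ reads
$$\phi\,\nabla q=-q\,\phi'\,\nabla t.\tag{10}$$
We use it to bound $\phi'(t)$ from both sides.

Pairing (10) with $v$ gives $\phi'(t)=O(\eta)$. Since $\phi'$ is continuous and positive on $[\frac12,1)$, it follows that $t=1-o(1)$. Hence $\phi''(t)/\phi'(t)\to-\infty$ uniformly as $\varepsilon\to0$.

Let $C$ be a Lipschitz constant of $c$ on $B$. Because $x_0$ is feasible,
$$|\nabla q(y)|\ge|y-x_0|\ge|c(y)|/C\ge\eta/(2C).$$
Also $\phi(t)\ge\frac12$. Taking norms in (10) and using (6) gives $\eta^2=O(\phi'(t))$.

For small $\varepsilon$ we therefore have $\phi''(t)<0$ and
$$\begin{aligned}\partial_v^2P&=q\phi''(\partial_vt)^2+q\phi'\,\partial_v^2t+2\phi'\,\partial_vt\,\partial_vq+\phi\,\partial_v^2q\\&\le\tfrac14\phi''+O(\phi')+O(\eta^2)\\&=\phi'\Big(\frac{\phi''}{4\phi'}+O(1)\Big)<0 .\end{aligned}$$
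So $\nabla^2H(y)=\beta\nabla^2P(y)$ has a negative eigenvalue.

**Step 4: choice of $\eta$.** For $B_k=\bar B(x_0,k)$, Steps 1–3 provide $\varepsilon_k>0$ such that their conclusions hold at $y\in B_k$ whenever $\varepsilon\le\varepsilon_k$ at $y$. We may take the sequence $\varepsilon_k$ decreasing.

Let $(\rho_j)_{j\ge1}$ be a locally finite smooth partition of unity with $\operatorname{supp}\rho_j\subset B_{k_j}$. Choose $a_j>0$ with
$$a_j\sup\big(\rho_j+|\nabla\rho_j|+\|\nabla^2\rho_j\|\big)\le2^{-j}\varepsilon_{k_j},$$
and put $\eta=\sum_ja_j\rho_j$. Given $y$, let $k$ be the least index with $y\in B_k$. Every $j$ with $y\in\operatorname{supp}\rho_j$ has $k_j\ge k$. Hence $\varepsilon\le\varepsilon_k$ at $y$, and the conclusions hold everywhere.

If $\{|c|\le\eta_0\}\subset B_k$, any constant $\eta\le\min(\eta_0,\varepsilon_k)$ works, since then $\{t\le1\}\subset B_k$.

**Step 5: conclusion.** Near any $\bar x\in M$ we have $t(x+v)\asymp|v|^2$. So (8) gives (4) for $H$, and Lemma 6 proves part 3. Part 1 follows from part 3, (8) and the definition of $Z$. Part 2 is Step 3.

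By (9), and because $H=f(x_0)+\beta P>f(x_0)$ on $\{t>\frac12\}$, every infeasible point has a strictly larger value than some feasible point. This proves part 4. ∎

### Proof of the Corollary

(a) The function $\max\{|\nabla P|,-\lambda_{\min}(\nabla^2P)\}$ is continuous. By Steps 2 and 3 it is positive on the compact set $\{\frac12\le t\le1\}$. On $\{t\ge1\}$ it is at least $2|y-x_0|$, which is bounded away from zero there.

So for small $\kappa$, the hypotheses on $y$ force $t(y)\le\frac12$. In that region (8) and $t\asymp|v|^2$ give
$$|\nabla H(y)|\ge\kappa\beta|v|\ge\kappa\beta\operatorname{dist}(y,M),$$
after decreasing $\kappa$ if necessary.

(b) The function $H$ is $C^2$ and equals $f(x_0)+\beta q$ outside a compact set. So it is coercive, its gradient is globally Lipschitz, and the iterates are bounded.

It is definable in the real exponential field, which is o-minimal [14]. Hence it has the Kurdyka–Łojasiewicz property [15]. For such functions, bounded gradient descent sequences with step below $1/\Lambda$ converge to a stationary point [16].

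For a $C^2$ function and such a step, the starting points from which the iterates converge to a point with a negative Hessian eigenvalue form a null set [17]. Theorem 1 identifies all other limits. ∎

## 6. Proof of Theorem 3

We use the following fact [12, Thm. 6.11], which goes back to Gould and Tolle [13]. For each $u\in N_x$ there is $f\in C^1$ that attains its minimum over $M$ at $x$ and has $\nabla f(x)=-u$.

**(a)** Take such an $f$. By (E1), $x$ is a local minimizer of $h$, hence stationary, hence a KKT point. So $u\in\operatorname{range}Dc(x)^\top$. The opposite inclusion in (G) always holds.

**(b)** By Lemma 4, the feasible set of an admissible $C^\infty$ pair is a $C^\infty$ submanifold.

Conversely, let $M$ be a closed $C^\infty$ submanifold. The nearest-point projection $\pi$ is smooth on an open neighbourhood $U$ of $M$. Take a smooth function $\rho$ supported in $U$ and equal to $1$ near $M$. Put
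$$A=\rho\pi,\qquad c=\big(\rho\,(\mathrm{id}-\pi),\,1-\rho\big).$$
Then $c^{-1}(0)=M$. On $M$, $DA$ is the orthogonal projection onto the tangent space and $Dc=(I-DA,0)$. So the pair is admissible.

If $M$ is not a $C^1$ submanifold, Lemma 4 yields $x\in M$ and $u\in N_x$ with $DA(x)^\top u\ne0$. For the function $f$ above, $\nabla h(x)=-DA(x)^\top u\ne0$ for every $\beta$.

**(c)** A compact manifold with more than one point is either disconnected or has nonzero top homology mod 2 in a positive degree. So $M$ is not contractible, and hence is not a retract of $\mathbb R^n$. Like every compact submanifold, it is a retract of some bounded open neighbourhood $V$.

Put $a=1+\max_Mf$. For large $\beta$ we have $h>a$ on $\partial V$. Suppose $h$ is coercive and has no infeasible stationary point. Then $h$ has no critical value in $[a,\infty)$. Flowing along a descending pseudo-gradient field until the level $a$ is reached retracts $\mathbb R^n$ onto $S=\{h\le a\}$.

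Thus $S$ is connected. It contains $M$ and misses $\partial V$, so $S\subset V$. Composing the two retractions retracts $\mathbb R^n$ onto $M$, a contradiction.

**(d)** Since $M$ is not a retract of $\mathbb R^n$, there is $y_0$ with $A(y_0)\notin M$. Then $c(y_0)\ne0$. Choose $f_0\in C_c^\infty$ vanishing on $M$ with $f_0(A(y_0))=-\frac12|c(y_0)|^2$. For $f=Lf_0$ and $\beta<L$,
$$h(y_0)=\tfrac12(\beta-L)|c(y_0)|^2<0=\min_Mf.\qquad∎$$

## 7. An example outside the constant rank theory

Suppose $Dc$ has constant rank near each point of $M$. By the rank theorem, $c$ maps a neighbourhood of $x\in M$ submersively onto a submanifold $Y\ni0$. So $\operatorname{range}Dc(z)=T_0Y$ for all $z\in M$ near $x$. This range is therefore constant on each component of $M$, and $Dc$ trivializes the normal bundle there. In particular, $M$ is orientable.

Consequently, no defining map for an embedded $\mathbb{RP}^2$ satisfies LICQ, constant rank or AM-regularity.

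On real symmetric matrices, take
$$c(X)=X^2-X,\qquad A(X)=3X^2-2X^3 .$$
Here $A$ is McWeeny's purification map. The set $M$ is the union of the Grassmannians, represented by orthogonal projectors. For $3\times3$ matrices it has $\mathbb{RP}^2$ as a component.

In an orthonormal basis in which $X=\operatorname{diag}(I,0)$, the matrix $DA(X)V$ is the off-diagonal block part of $V$, and $Dc(X)V=\operatorname{diag}(V_{11},-V_{22})$. The off-diagonal matrices form the tangent space. So the pair is admissible, and Theorems 1 and 2 and the Corollary apply.

For block diagonal $V$ we have $D^2A(X)[V,V]=6\operatorname{diag}(-V_{11}^2,V_{22}^2)$. With $G=\nabla f(X)$, formula (2) becomes
$$\beta_*(X)=6\max\{\lambda_{\max}(G_{11}),\,-\lambda_{\min}(G_{22})\}.$$
Take $f(X)=\operatorname{tr}(GX)$ with $G$ invertible, and let $X$ project onto the negative eigenspace of $G$. Then $\beta_*<0$, so $\beta=0$ is allowed. This recovers the local minimum property of the density matrix functional of Li, Nunes and Vanderbilt [18].

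## 8. Scope and related ideas

Theorem 1 needs one feasible point. Known feasible points have been used before to build nonsmooth exact penalties [10]. Formula (2) is an analogue of the eigenvalue threshold for Fletcher's penalty [9].

The width $\eta$ and the neighbourhood in Theorem 2 come from compactness and continuity, and I give no numerical values for them. The normal curvature of $H$ along $M$ is of order $\beta/\eta^2$, so a small width worsens the conditioning. Additional set constraints, as in [2–4], are not treated.
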